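\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\AC}{\textup{\texttt{ACcode}}}
\newcommand{\Cone}{\textup{\texttt{C1}}}
\newcommand{\Ctwo}{\textup{\texttt{C2}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{df}{Definition}

\begin{document}

\title{Universal Coding under Exponentially Decreasing Envelopes:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bontemps proved that the memoryless sources on the positive integers whose marginal is dominated by $Ce^{-\alpha k}$ have a minimax redundancy equivalent to $\frac{1}{4\alpha\log e}\log^2 n$. We give a short proof of this theorem, with remainder $O(\log n)$, that uses neither metric entropy nor Poisson sampling. The lower bound follows from Jensen's inequality and the variance of a binomial variable. The upper bound follows from rounding expected letter counts up to perfect squares. A separate short argument shows that Bontemps' adaptive code attains the same rate.
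\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} the letters of a message are words, or integers with no known bound, a compressor has infinitely many probabilities to learn. It can only do so if something is known about the rare letters. This article concerns the cost of learning when their probabilities are known to decay exponentially.

We begin with the notation. We then recall the earlier results on this problem and explain what our proof changes.

\subsection{Lossless data compression}

The alphabet is $\N_*=\{1,2,\ldots\}$. An iid source is identified with its marginal distribution $P$, and $P^n$ is the law of the message $X_{1:n}=(X_1,\ldots,X_n)$. We write $\log$ for the binary logarithm, $\ln$ for the natural one, and $H$ for the entropy in bits.

Up to two bits, choosing a uniquely decodable code for messages of length $n$ amounts to choosing a probability $Q^n$ on $\N_*^n$ \cite{CT}. The \emph{redundancy} of $Q^n$ on the source $P$ is the Kullback--Leibler divergence
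\[
 D(P^n;Q^n)=\E_{P^n}\left[\log\frac{P^n(X_{1:n})}{Q^n(X_{1:n})}\right],
\]
and the \emph{minimax redundancy} of a class $\Lambda$ of sources is
\[
 R_n(\Lambda)=\inf_{Q^n}\,\sup_{P\in\Lambda}D(P^n;Q^n).
\]

\subsection{Exponentially decreasing envelope classes}

For iid sources on $k$ letters, the minimax redundancy is $\frac{k-1}{2}\log n+O(1)$ \cite{KT,XB}. For the class of all iid sources on $\N_*$ it is infinite \cite{Kieffer}. Boucheron, Garivier and Gassiat \cite{BGG} introduced the following classes, which lie in between.

\begin{df}
The \emph{envelope class} $\Lambda_f$ of a summable function $f:\N_*\to(0,\infty)$ consists of the iid sources such that $P(k)\le f(k)$ for every $k\ge1$. When $f(k)=Ce^{-\alpha k}$ with $\alpha>0$ and $C>e^{2\alpha}$, the class is called \emph{exponentially decreasing}. It is then denoted by $\Lambda_{Ce^{-\alpha\cdot}}$, and its minimax redundancy by $R_n(C,\alpha)$.
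\end{df}

In \cite{BGG}, $R_n(C,\alpha)$ was determined asymptotically up to a factor $4$. Bontemps \cite{Bon} found the exact equivalent, and two routes to his theorem are available.

The original route computes the Hellinger metric entropy of the class from volumes of Euclidean balls. It then converts entropy into redundancy by a theorem of Haussler and Opper \cite{HO}. Bontemps, Boucheron and Gassiat \cite{BBG} extended the result to envelopes with non-decreasing hazard rate, again with a lower bound based on metric entropy.

The second route, the simplest we know of, is Poisson sampling. Acharya, Jafarpour, Orlitsky and Suresh \cite{AJOS} developed it for the worst-case redundancy, and Ben-Hamou, Boucheron and Gassiat \cite{BHBG} carried it over to the expected redundancy. One makes the length of the message random, so that the letter counts become independent. One then reduces messages to counts, bounds the redundancy of a one-parameter Poisson family from both sides, and returns to a fixed length through comparison inequalities.

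The proof below works at fixed length and does not need independent counts. Its lower bound uses only the variance of each count, and its upper bound is a computation on a single letter. The statements we prove are essentially known; our contribution is the argument, whose classical ingredients are credited where they appear.

Sections~\ref{sec:general} and~\ref{sec:exp} contain the whole proof of the main theorem and invoke no result from the works above. Section~\ref{sec:code} and the Appendix treat the other result of \cite{Bon}, the optimality of an adaptive code. They are not needed for the main theorem.

\section{Minimax redundancy}

Our goal is the following statement. Constants in $O(\cdot)$ may depend on $C$ and $\alpha$.

\begin{thm}\label{thm:main}
For all $\alpha>0$ and $C>e^{2\alpha}$,
\[
 R_n(C,\alpha)=\frac{1}{4\alpha\log e}\log^2 n+O(\log n)\qquad\text{as }n\to\infty.
\]
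In particular, $R_n(C,\alpha)\sim\frac{1}{4\alpha\log e}\log^2 n$.
\end{thm}

The equivalence is \cite[Theorem~2]{Bon}. The remainder $O(\log n)$ can also be obtained from \cite[Theorem~1]{BHBG}.

The guiding idea is that $P(k)$ ranges over an interval of length $f(k)$, and that $n$ observations locate it to within about $\sqrt{f(k)/n}$. The letter $k$ should therefore cost $\log\sqrt{nf(k)}$ bits when $nf(k)\ge1$. Subsection~\ref{sec:general} turns this into two inequalities, and Subsection~\ref{sec:exp} adds up the costs.

\subsection{From the envelope to the minimax redundancy}\label{sec:general}

In this subsection, $f$ is any positive summable envelope with $f(1)\ge1$, and $n\ge1$ is fixed.

\begin{prop}\label{prop:lower}
If $2\le l\le m$ are integers such that $\sum_{k=l}^m f(k)\le1$, then
\[
 R_n(\Lambda_f)\ge\frac12\sum_{k=l}^m\log\frac{nf(k)}{2\pi e}.
\]
\end{prop}

\begin{IEEEproof}
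Draw $\theta=(\theta_l,\ldots,\theta_m)$ uniformly in the box $B=\prod_{k=l}^m[0,f(k)]$, whose volume we call $V$. Let $P_\theta$ give mass $\theta_k$ to each $k\in\{l,\ldots,m\}$ and the remaining mass to the letter $1$. Then $P_\theta\in\Lambda_f$. Given $\theta$, draw $X$ from $P_\theta^n$.

For a message $x$, let $\hat\theta_k(x)$ be the frequency of the letter $k$ in $x$. Given $\theta$, the variable $n\hat\theta_k(X)$ is binomial with parameters $n$ and $\theta_k$. Hence
\begin{equation}\label{eq:var}
 \E\big[(\theta_k-\hat\theta_k(X))^2\big]\le f(k)/n .
\end{equation}
Consider the Gaussian probability density on $\R^{m-l+1}$
\[
 g_x(t)=\prod_{k=l}^m\sqrt{\frac{n}{2\pi f(k)}}\,
 \exp\left(-\frac{n\,(t_k-\hat\theta_k(x))^2}{2f(k)}\right).
\]
Let $Q^n$ be any coding probability with finite redundancy on $\Lambda_f$. The pair $(\theta,X)$ has density $P_t^n(x)/V$ at $(t,x)$, so
\[
 \E\left[\frac{Q^n(X)\,V g_X(\theta)}{P_\theta^n(X)}\right]
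 \le\sum_x Q^n(x)\int_B g_x(t)\,\ud t\le1 .
\]
By Jensen's inequality, the logarithm of the ratio in brackets has nonpositive mean. Together with (\ref{eq:var}), this gives
\[
 \sup_{P\in\Lambda_f}D(P^n;Q^n)
 \ge\E\left[\log\frac{P_\theta^n(X)}{Q^n(X)}\right]
 \ge\E\big[\log\big(Vg_X(\theta)\big)\big]
 \ge\sum_{k=l}^m\left(\frac12\log\frac{nf(k)}{2\pi}-\frac{\log e}{2}\right),
\]
which is the announced bound.
\end{IEEEproof}

This argument is the Shannon lower bound of rate-distortion theory, whose use in universal coding goes back at least to \cite{DMPW,Dav}. We have written it in the variational form found in \cite{BA}, which avoids conditional differential entropies. A similar box, in square-root coordinates, underlies the volume estimate of \cite{Bon}.

\begin{prop}\label{prop:upper}
For every integer $m\ge1$,
\[
 R_n(\Lambda_f)\le\sum_{k=1}^m\log\left\lceil\sqrt{nf(k)}\right\rceil
 +\Big(4m+n\sum_{k>m}f(k)\Big)\log e .
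\]
\end{prop}

\begin{IEEEproof}
Let $W$ be the finite set of sequences $w=(w_k)_{k\ge1}$ such that
\[
 w_k=\frac{a_k^2}{n}\ \text{ with }a_k\in\left\{1,\ldots,\left\lceil\sqrt{nf(k)}\right\rceil\right\}\ \text{ for }k\le m,
 \qquad w_k=f(k)\ \text{ for }k>m .
\]
Let $P_w$ be the probability proportional to $w$, and let $Q^n$ be the average of the $P_w^n$ over $w\in W$. Since $Q^n\ge P_w^n/|W|$, we have
\begin{equation}\label{eq:mix}
 D(P^n;Q^n)\le\log|W|+nD(P;P_w)\qquad\text{for every }P\text{ and every }w\in W.
\end{equation}
Here $\log|W|$ is the first sum in the statement.

Given $P\in\Lambda_f$, write $\theta_k=P(k)$. For $k\le m$, choose the least $a_k\ge1$ such that $a_k^2\ge n\theta_k$. This defines an element $w$ of $W$. The inequality $\ln u\le u-1$ and the identity $\sum_k\theta_k=1$ yield
\[
 \frac{D(P;P_w)}{\log e}
 =\sum_k\theta_k\ln\frac{\theta_k}{w_k}+\ln\sum_k w_k
 \le\sum_k\Big(\frac{\theta_k^2}{w_k}-\theta_k\Big)+\sum_k(w_k-\theta_k)
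 =\sum_k\frac{(w_k-\theta_k)^2}{w_k}.
\]
For $k\le m$ we have $0\le w_k-\theta_k\le\big(a_k^2-(a_k-1)^2\big)/n\le 2a_k/n$, so the $k$th term of the last sum is at most $4/n$. For $k>m$ we have $0\le\theta_k\le w_k=f(k)$, so it is at most $f(k)$. Substituting in (\ref{eq:mix}) completes the proof.
\end{IEEEproof}

Inequality (\ref{eq:mix}) is the standard bound for a mixture over a finite net \cite{YB}. Grids that become finer near $0$ were used for large alphabets by Shamir \cite{Sha}. Rounding \emph{upwards} and normalizing afterwards is convenient here: it keeps $\theta_k/w_k\le1$, so that small probabilities need no separate treatment.

\subsection{The exponentially decreasing case}\label{sec:exp}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $f(k)=Ce^{-\alpha k}$, so that $f(1)>1$. Fix $l\ge2$ with $\sum_{k\ge l}f(k)\le1$. Put $m=\lfloor\frac1\alpha\ln n\rfloor$, take $n$ large enough that $m\ge l$, and define
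\[
 S_n=\frac12\sum_{k=1}^m\log\big(nf(k)\big).
\]
Proposition~\ref{prop:lower} gives
\[
 R_n(C,\alpha)\ge S_n-\frac l2\log(Cn)-\frac m2\log(2\pi e).
\]
For $k\le m$ we have $nf(k)\ge1$, hence $\lceil\sqrt{nf(k)}\rceil\le2\sqrt{nf(k)}$. Moreover $n\sum_{k>m}f(k)\le C/(1-e^{-\alpha})$. Proposition~\ref{prop:upper} thus gives
\[
 R_n(C,\alpha)\le S_n+m+\Big(4m+\frac{C}{1-e^{-\alpha}}\Big)\log e .
\]
Therefore $R_n(C,\alpha)=S_n+O(\log n)$. Finally, $S_n$ is the sum of an arithmetic progression:
\[
 S_n=\frac{\log e}{2}\left(m\ln(Cn)-\alpha\,\frac{m(m+1)}{2}\right)
 =\frac{\log e}{4\alpha}\ln^2n+O(\log n)
 =\frac{\log^2 n}{4\alpha\log e}+O(\log n).
\]
\end{IEEEproof}

\subsection{Other envelope classes}

For the power-law envelope $f(k)=Ck^{-\alpha}$, with $C>1$ and $\alpha>1$, the entropy method of \cite{Bon} leaves a logarithmic gap. The two propositions above do not.

Choose $l$ as before. With $m=\lfloor(n/4\pi e)^{1/\alpha}\rfloor$ and $n$ large, every logarithm in Proposition~\ref{prop:lower} is at least $1$, so $R_n(\Lambda_f)\ge(m-l+1)/2$. With $m=\lceil n^{1/\alpha}\rceil$, the bound of Proposition~\ref{prop:upper} is $O(m)$, because
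\[
 \left\lceil\sqrt{nf(k)}\right\rceil\le2\sqrt C\Big(\frac mk\Big)^{\alpha/2}\ \ (k\le m),
 \qquad \sum_{k=1}^m\ln\frac mk\le m,
 \qquad n\sum_{k>m}f(k)\le\frac{Cm}{\alpha-1}.
\]
Hence $R_n(\Lambda_f)$ has exact order $n^{1/\alpha}$. This recovers the lower bound of \cite{BGG} and the upper bound of \cite{AJOS}, up to constants.

\section{The AutoCensuring Code}\label{sec:code}

The mixture of Proposition~\ref{prop:upper} depends on $n$, $C$ and $\alpha$. The \AC{} of \cite{Bon} depends on none of them, and still attains the minimax rate. Let $L(x_{1:n})$ be the length of the codeword it assigns to $x_{1:n}$.

\begin{thm}\label{thm:code}
For all $\alpha>0$ and $C>e^{2\alpha}$,
\[
 \sup_{P\in\Lambda_{Ce^{-\alpha\cdot}}}\Big(\E_{P^n}[L(X_{1:n})]-H(P^n)\Big)=R_n(C,\alpha)+O(\log n).
\]
\end{thm}

With Theorem~\ref{thm:main}, this implies \cite[Theorem~4]{Bon}. The proof is in the Appendix.

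We recall the construction. Put $m_0=0$ and $m_i=\max(x_1,\ldots,x_i)$. After $i$ letters, an arithmetic coder operates on $\{1,\ldots,m_i\}$ together with an escape symbol. Following Krichevsky and Trofimov \cite{KT}, it weights each letter by its current count plus $1/2$. The escape symbol has weight $1/2$. It replaces $x_{i+1}$ whenever $x_{i+1}>m_i$, and it is also sent once at the end of the message.

For $0\le i<n$, let $c_i$ be the number of occurrences of $x_{i+1}$ in $x_{1:i}$, and let $c_n=0$. The successive coding probabilities, and the length of the resulting string \Cone{}, are
\[
 q_i=\frac{c_i+\frac12}{i+\frac{m_i+1}{2}}\quad(0\le i\le n),
 \qquad
 |\Cone|=\Big\lceil-\log\prod_{i=0}^n q_i\Big\rceil+1 .
\]

A second string \Ctwo{} describes the escaped letters. For each positive jump $d=m_{i+1}-m_i$ it contains the Elias codeword \cite{Elias} of $d+1$, and it ends with the one-bit codeword of $1$. The Elias code is a prefix code with lengths
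\[
 l_E(y)=1+\lfloor\log y\rfloor+2\big\lfloor\log(1+\lfloor\log y\rfloor)\big\rfloor .
\]
The two strings are interleaved for transmission, so $L(x_{1:n})=|\Cone|+|\Ctwo|$.

\appendix[Redundancy of the AutoCensuring Code]

We bound the code length for each message in terms of its running maxima, and take expectations only at the end. Expected maxima play the same role in \cite{Bon,BBG}.

\subsection{Contribution of \Cone{}}

The next lemma is a form of the classical induction for the Krichevsky--Trofimov estimator; compare \cite{WST}.

\begin{lem}\label{lem:ml}
For every iid source $P$ and every message $x_{1:n}$,
\[
 P^n(x_{1:n})\le\prod_{i=1}^{n-1}\frac{c_i+\frac12}{i}.
\]
\end{lem}

\begin{IEEEproof}
Let $\hat p_i=\prod_j(n_i^j/i)^{n_i^j}$ be the maximum likelihood of $x_{1:i}$, where $n_i^j$ counts the letter $j$ in $x_{1:i}$ and $0^0=1$. Then $\hat p_1=1$, $P^n(x_{1:n})\le\hat p_n$, and
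\[
 \frac{\hat p_{i+1}}{\hat p_i}=\frac{\varphi(c_i)}{\varphi(i)},
 \qquad\text{where}\quad
 \varphi(t)=\frac{(t+1)^{t+1}}{e\,t^t}=\exp\int_t^{t+1}\ln u\,\ud u .
\]
Since $\ln$ is increasing and concave, $t\le\varphi(t)\le t+\frac12$. Multiplying the ratios gives the result.
\end{IEEEproof}

Lemma~\ref{lem:ml} and $q_0=1$ show that
\[
 \frac{P^n(x_{1:n})}{q_0\cdots q_{n-1}}\le\prod_{i=1}^{n-1}\Big(1+\frac{m_i+1}{2i}\Big).
\]
Also $1/q_n=2n+m_n+1\le 2n\,2^{m_n}$. Hence, whenever $P^n(x_{1:n})>0$,
\begin{equation}\label{eq:c1}
 |\Cone|+\log P^n(x_{1:n})\le\frac{\log e}{2}\sum_{i=1}^{n-1}\frac{m_i+1}{i}+m_n+\log n+3 .
\end{equation}

\subsection{Contribution of \Ctwo{}}

For an integer $d\ge1$ we have $\log(1+d)\le d$, so $l_E(d+1)\le1+3d\le4d$. The jumps add up to $m_n$, and therefore
\begin{equation}\label{eq:c2}
 |\Ctwo|\le 4m_n+1 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:code}}

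Let $M_i=\max(X_1,\ldots,X_i)$ and $K=C/(1-e^{-\alpha})$. For any source in the class, the union bound gives $P^n(M_i\ge k)\le iKe^{-\alpha k}$. Summing over $k\ge1$,
\[
 \E_{P^n}[M_i]\le\int_0^\infty\min\big(1,iKe^{-\alpha t}\big)\,\ud t=\frac{\ln i+\ln K+1}{\alpha}.
\]
Add (\ref{eq:c1}) and (\ref{eq:c2}) and take expectations. Uniformly over the class,
\[
 \E_{P^n}[L(X_{1:n})]-H(P^n)
 \le\frac{\log e}{2\alpha}\sum_{i=1}^{n-1}\frac{\ln i}{i}+O(\log n)
 =\frac{\log^2n}{4\alpha\log e}+O(\log n).
\]
By Theorem~\ref{thm:main}, the right-hand side is $R_n(C,\alpha)+O(\log n)$.

For the reverse inequality, multiply $q_i$ by $2^{-l_E(x_{i+1}-m_i+1)}$ whenever $x_{i+1}>m_i$. By Kraft's inequality for the Elias code, the factors so obtained sum to at most $1$ over $x_{i+1}$, for each $0\le i<n$. Their product is at least $2^{-L(x_{1:n})}$, so $\sum_{x_{1:n}}2^{-L(x_{1:n})}\le1$. The probability $Q^n$ proportional to $2^{-L}$ then satisfies $-\log Q^n\le L$, and the supremum in Theorem~\ref{thm:code} is at least $R_n(C,\alpha)$. \hfill\IEEEQED

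\end{document}
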